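\documentclass[a4paper,DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\title{Connected partitions and NAC-colourings of minimally rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A NAC-colouring of a graph colours its edges red and blue, using both colours, so that no cycle has exactly one edge of either colour. Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon proved that $2$-trees are the only minimally rigid graphs on at least two vertices without a NAC-colouring, as conjectured by Grasegger, Legersk\'y and Schicho. Their proof rests on the Le--Pfender classification of the extremal graphs with no stable cut. We give a short, self-contained proof. It replaces the classification by an edge count, obtained by repeatedly splitting one part of a vertex partition.
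\end{abstract}

%================================================
\section{Introduction}
%================================================

A \emph{realisation} of a graph $G$ in the plane is given by a map $p\colon V(G)\to\RR^2$. It is \emph{quasi-injective} if no edge has length zero. It is \emph{flexible} if the vertices can be moved continuously so that all edge lengths stay constant but some other distance does not, and \emph{rigid} otherwise. A graph whose generic realisations are rigid can have flexible realisations in special position, and these are governed by an edge colouring. A red-blue colouring of $E(G)$ is a \emph{NAC-colouring} if both colours occur and no cycle has exactly one red edge or exactly one blue edge. Grasegger, Legersk\'y and Schicho \cite[Theorem~3.1]{GLS} showed that the connected graphs with a flexible quasi-injective realisation are precisely those with a NAC-colouring.

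The same authors conjectured a description of the minimally rigid graphs that have such a colouring, and verified it in special cases \cite[Section~5]{GLS}. The conjecture was proved by Clinch, Garamv\"olgyi, Haslegrave, Huynh, Legersk\'y and Nixon.

\begin{theorem}[{\cite[Theorem 1.2]{CGHHLN}}]\label{thm:main}
Let $G$ be a minimally rigid graph with at least two vertices. Then $G$ has no NAC-colouring if and only if $G$ is a $2$-tree.
\end{theorem}

The proof in \cite{CGHHLN}, which is the only earlier one that we know, goes through stable cuts. Chen and Yu \cite{ChenYu} showed that an $n$-vertex graph without a stable cut has at least $2n-3$ edges. Building on this, Le and Pfender \cite{LePf} showed that the graphs attaining the bound are glued together from triangles and triangular prisms. Since a stable cut yields a NAC-colouring, Theorem~\ref{thm:main} follows by inspecting this family. Almost all of the work lies in the classification. Its proof is a long analysis of a minimal counterexample, and it had a gap that Rauch and Rautenbach \cite{RR} closed with several further pages of case analysis.

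We give a direct proof that uses none of these results. It applies to the following purely graph-theoretic form of the theorem, which is also known from \cite[Section~3]{CGHHLN} together with \cite{GLS}.

\begin{theorem}\label{thm:sparse}
Let $G$ be a connected graph with $n\geq 2$ vertices and at most $2n-3$ edges. Then $G$ has no NAC-colouring if and only if $G$ is a $2$-tree.
\end{theorem}

The idea is to partition the vertices into connected parts and to colour red exactly the edges between different parts. If this is not a NAC-colouring, then some part can be split in two so that a new red cycle appears. Continuing until all parts are singletons produces many independent cycles, and hence many edges. Starting from two parts, we find $2n-3$ edges. In a $3$-connected graph we can start from three parts with two triangles already red, and we find $2n-2$ edges. What remains is a routine induction along cuts of size two.

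The splitting argument is similar in spirit to the induction of Chen and Yu \cite{ChenYu}, in which the absence of a stable cut supplies a triangle at each step. Reducing to the $3$-connected case is also an early step in \cite{LePf}. To our knowledge, the new ingredients are Lemma~\ref{lem:partition} and its use in Proposition~\ref{prop:3conn}.

Section~\ref{sec:prelims} collects definitions and three elementary observations. The edge count and the proofs of both theorems are in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} contains some remarks.

%================================================
\section{Preliminaries}\label{sec:prelims}
%================================================

All graphs are finite and simple. We write $G[X]$ for the subgraph induced by $X\subseteq V(G)$. The set $X$ is \emph{stable} if $G[X]$ has no edges, and it is a \emph{cut} if $G-X$ is disconnected. A graph is \emph{$k$-connected} if it has more than $k$ vertices and no cut with fewer than $k$ vertices. We use two textbook facts: every path in a connected graph extends to a spanning tree, and any two edges of a $2$-connected graph lie on a common cycle.

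\subsection{Rigid graphs and 2-trees}

A graph is \emph{rigid} if its generic realisations in the plane are rigid, and \emph{minimally rigid} if, in addition, deleting any edge destroys this property. All that we need from rigidity theory is the classical fact that a minimally rigid graph on $n\geq 2$ vertices is connected and has exactly $2n-3$ edges (see \cite{Laman}).

A \emph{$2$-tree} is a graph built from a single edge by repeatedly adding a new vertex adjacent to both ends of an existing edge. The following fact is standard.

\begin{lemma}\label{lem:2trees}
If $G_1$ and $G_2$ are $2$-trees and $G_1\cap G_2\cong K_2$, then $G_1\cup G_2$ is a $2$-tree.
\end{lemma}

\begin{proof}
It is enough to show that a $2$-tree $H$ can be built starting from any prescribed edge $e$, since then we can build $G_1$ and continue with $G_2$. We use induction on $|V(H)|$, the case $H=K_2$ being trivial. Let $w$ be the last vertex added in some construction of $H$, and let $x,y$ be its neighbours. If $e$ lies in $H-w$, build $H-w$ from $e$ and then add $w$. Otherwise $e=wx$, say; add $y$ and then build $H-w$ from $xy$.
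\end{proof}

\subsection{NAC-colourings}

The next two lemmas use only familiar colourings. The first combines the colouring given by a stable cut \cite[Theorem~4.4]{GLS} with the extension across a shared edge used in \cite[Section~3]{CGHHLN}. The second colours an edge cut, as in \cite[Section~4]{GLS}. We prove both in full.

\begin{lemma}\label{lem:smallcut}
Let $G$ be a connected graph with no NAC-colouring, and suppose that $G$ has a cut $S$ with $|S|\leq 2$. Then $G=G_1\cup G_2$, where $G_1\cap G_2\cong K_2$ and each $G_i$ is connected, has fewer vertices than $G$, and has no NAC-colouring.
\end{lemma}

\begin{proof}
Let $A$ be the vertex set of a component of $G-S$, and put $G_1=G[A\cup S]$ and $G_2=G-A$. If a cycle lies in neither $G_1$ nor $G_2$, then $|S|=2$ and the cycle is the union of two paths $P_1\subseteq G_1$ and $P_2\subseteq G_2$, each of length at least two, joining the vertices of $S$.

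If $S$ were stable, then colouring $G_1$ red and $G_2$ blue would therefore give a NAC-colouring. Hence $S$ consists of the ends of an edge $e$, and so $G_1$ and $G_2$ are connected.

Suppose that $G_1$, say, has a NAC-colouring. We may assume that $e$ is blue. Colour all of $G_2$ blue, and consider a cycle $P_1\cup P_2$ as above. The cycle $P_1+e$ of $G_1$ is entirely blue or has at least two edges of each colour, and this remains true when $e$ is replaced by the blue path $P_2$. Thus we have a NAC-colouring of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:triangles}
If a $3$-connected graph $G$ has no NAC-colouring, then some vertex of $G$ lies in two distinct triangles.
\end{lemma}

\begin{proof}
Suppose not. Let $T$ be the vertex set of a triangle if $G$ has one, and a single vertex otherwise. In both cases, no triangle has exactly one vertex in $T$, and no vertex outside $T$ has two neighbours in $T$. Colour red the edges with exactly one end in $T$, and colour the rest blue. Both colours occur, since $G$ is $3$-connected.

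Every cycle has an even number of red edges, so none has exactly one. The inner vertices of a red path lie in $T$, and no red edge has both ends in $T$. Hence a cycle with exactly one blue edge would be a triangle with exactly one vertex in $T$. As there is no such triangle, we have a NAC-colouring, a contradiction.
\end{proof}

%================================================
\section{NAC-colourings of sparse graphs}\label{sec:proof}
%================================================

A \emph{connected partition} of a graph is a partition of its vertex set into nonempty parts that induce connected subgraphs. An edge is \emph{internal} if its ends lie in the same part, and \emph{crossing} otherwise. Deleting an edge $e$ from a spanning tree gives a connected partition with two parts in which $e$ is crossing.

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:partition}
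Let $G$ be a connected graph on $n$ vertices with no NAC-colouring, and let $\cP$ be a connected partition of $G$ with $k\geq 2$ parts. Then there is a set $B$ of $n-k$ internal edges such that $G-B$ is connected.
\end{lemma}

\begin{proof}
We use induction on $n-k$. If $k=n$, take $B=\varnothing$. Otherwise, colour the crossing edges red and the internal edges blue. Both colours occur, because $2\leq k<n$ and both $G$ and the parts are connected. A cycle that leaves a part must return to it, so no cycle has exactly one red edge. Since this is not a NAC-colouring, some cycle $C$ has exactly one blue edge $e$.

Let $X$ be the part containing the ends of $e$. Split $X$ into two connected parts by deleting $e$ from a spanning tree of $G[X]$ that contains it. In the resulting connected partition $\cP'$, every edge of $C$ is crossing. By induction, there is a set $B'$ of $n-k-1$ edges, internal for $\cP'$ and hence for $\cP$, such that $G-B'$ is connected. The graph $G-B'$ contains the cycle $C$, so it stays connected when $e$ is deleted. Take $B=B'\cup\{e\}$.
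\end{proof}

With two parts we recover a known bound.

\begin{corollary}\label{cor:bound}
A connected graph on $n\geq 2$ vertices with no NAC-colouring has at least $2n-3$ edges.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:partition} to any connected partition with two parts. There are $n-2$ edges in $B$ and at least $n-1$ edges outside $B$.
\end{proof}

With three well-chosen parts we gain one more edge.

\begin{proposition}\label{prop:3conn}
A $3$-connected graph $G$ on $n$ vertices with no NAC-colouring has at least $2n-2$ edges.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:triangles}, some vertex $v$ lies in two distinct triangles. Let $e$ and $f$ be the edges opposite $v$ in these triangles; they are distinct, but may share an end. Since $G-v$ is $2$-connected, it has a cycle $C$ through $e$ and $f$. Extend the path $C-f$ to a spanning tree of $G-v$, and delete $e$ from this tree to obtain a connected partition $\{X,Y\}$ of $G-v$. The edge $e$ joins $X$ to $Y$. So does $f$, because the path in the tree between the ends of $f$ contains $e$.

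Apply Lemma~\ref{lem:partition} to the partition $\{\{v\},X,Y\}$ of $G$. We obtain a set $B$ of $n-3$ internal edges such that $G-B$ is connected. All edges of the two triangles are crossing, so they lie in $G-B$. We can therefore delete $e$ and $f$ from $G-B$ without disconnecting it, as the ends of each remain joined through $v$. At least $n-1$ edges are left, and so
\[
|E(G)|\geq (n-3)+2+(n-1)=2n-2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
In a NAC-colouring every triangle is monochromatic. In a $2$-tree this forces all edges to have the colour of the initial edge, so a $2$-tree has no NAC-colouring.

For the converse, suppose that $G$ has no NAC-colouring, and use induction on $n$. If $n\leq 3$, then $G$ is $K_2$ or $K_3$ by Corollary~\ref{cor:bound}, and both are $2$-trees. Let $n\geq 4$. By Proposition~\ref{prop:3conn}, $G$ is not $3$-connected, so it has a cut with at most two vertices. Write $G=G_1\cup G_2$ as in Lemma~\ref{lem:smallcut}, and let $n_i=|V(G_i)|$. Then $n_1+n_2=n+2$, and
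\[
|E(G_1)|+|E(G_2)|=|E(G)|+1\leq 2n-2=(2n_1-3)+(2n_2-3).
\]
Corollary~\ref{cor:bound} gives $|E(G_i)|\geq 2n_i-3$ for $i=1,2$, so equality holds for both. By induction $G_1$ and $G_2$ are $2$-trees, and by Lemma~\ref{lem:2trees} so is $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G$ is connected and has $2|V(G)|-3$ edges, so Theorem~\ref{thm:sparse} applies.
\end{proof}

%================================================
\section{Concluding remarks}\label{sec:conclusion}
%================================================

The proof is constructive. In a $3$-connected graph with at most $2n-3$ edges, either no vertex lies in two triangles and the edge cut in Lemma~\ref{lem:triangles} gives a NAC-colouring, or we can form the partition $\{\{v\},X,Y\}$ of Proposition~\ref{prop:3conn}. In the second case, splitting parts as in Lemma~\ref{lem:partition}, with arbitrary choices, must reach a partition whose crossing and internal edges form a NAC-colouring.

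The colourings found in this way need not come from stable cuts, and we do not obtain a new proof of the Le--Pfender theorem. For example, the triangular prism has no stable cut and is the source of the extra cases in \cite{RR}, whereas here it is simply coloured as in Lemma~\ref{lem:triangles}.

Finally, Proposition~\ref{prop:3conn} is sharp for every $n\geq 4$. The wheel on $n$ vertices is $3$-connected and has $2n-2$ edges, and its triangles force all edges to have the same colour. The complexity of deciding whether a graph with $2n-2$ edges has a NAC-colouring is left open in \cite{CGHHLN,LL}. Since Lemma~\ref{lem:partition} makes no assumption on the number of edges, it may be of use for this problem too.

\end{document}
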